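\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\psum}{\sideset{}{'}\sum}
\newcommand{\col}{\mathbf{a}}

\title{Comment on finite-size effects in CDMA multiuser demodulation:\\
expansions to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In a comment on Tanaka's replica solution of CDMA multiuser
demodulation~\cite{Tanaka}, Nishimori~\cite{Nishimori} proved two exact facts
about the MPM (marginal posterior mode) demodulator. The distribution $P_m$ of the
magnetization equals the distribution $P_q$ of the overlap, and the internal
energy has no finite-size correction. He argued from the first fact that $P_q$
has a simple structure, but did not determine it.
The present comment proves that, for $N$ users, \emph{every moment of $P_m=P_q$, the
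free energy and the bit error rate have asymptotic expansions to all orders in
$1/N$}. This holds at every load and, for each load, at all noise levels except
at most one. The distribution is asymptotically a single Gaussian peak of width
$N^{-1/2}$. Its variance and the first correction to the free energy are obtained
in closed form. The results are eqs.~(\ref{moments}), (\ref{variance}),
(\ref{info}), (\ref{c0}) and (\ref{ber}).

Work since 2001 has settled the limit $N\to\infty$. Korada and
Macris~\cite{KM} proved that Tanaka's formula is an upper bound and that the limit
does not depend on the law of the chips. Reeves and Pfister~\cite{RP} and Barbier
\emph{et al.}~\cite{BMDK,GLM} proved the formula itself. The overlap converges in
probability~\cite{GLM}, and general concentration theorems are available in the
presence of side information~\cite{BP,CI}. To our knowledge, neither the sharp rate of
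convergence nor any correction term has been established for this model at general load and noise.
The closest results concern the spiked Wigner model with Gaussian noise. There El
Alaoui, Krzakala and Jordan~\cite{EKJ} found the constant term of the free energy
with error $O(N^{-1/2})$, and Camilli, Contucci and Mingione~\cite{CCM} proved a
central limit theorem for the overlaps. For the linear model with a spherical
prior, where random matrix theory applies, Liu and Yu~\cite{LY} obtained sharp
fluctuation scales. Like refs.~\cite{EKJ,CCM} we use Talagrand's cavity
interpolation~\cite{Talagrand}, kept on the Nishimori line, and like Talagrand's treatment
of the perceptron we need one cavity for users and one for chips. No small-load or
high-noise condition is imposed, and the original $\pm1$ spreading codes are covered.

Let there be $p=\alpha N$ chips, and let the symbols $\xi\in\{\pm1\}^N$ be uniform.
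The receiver knows $A$ and observes
\begin{equation}
 y=A\xi+w,\qquad A=\sqrt{\beta/N}\,\eta,\qquad y'=\sqrt h\,\xi+w',
\end{equation}
with independent standard Gaussian noises $w,w'$. The chips $\eta_{\mu i}$ are
i.i.d., symmetric and sub-Gaussian, with cumulants $\kappa_2=1,\kappa_4,\dots$.
The side channel $y'$ is needed in the proofs. The model of
ref.~\cite{Nishimori} under the MPM condition is the case $h=0$, $\eta_{\mu i}=\pm1$,
where $\kappa_4=-2$. Let $S^1,S^2,\dots$ be independent samples (replicas) from the
posterior $\langle\cdot\rangle$, write $\nu=\E\langle\cdot\rangle$, and put
\begin{equation}
 u^a=y-AS^a,\qquad R_{ab}=S^a\cdot S^b/N,\qquad Q_{ab}=u^a\cdot u^b/N .
\end{equation}
By Bayes' rule $\xi$ can be treated as one more replica. Hence $P_m=P_q$ is the law
of $R_{12}$, and each single $u^a$ is a standard Gaussian vector independent of
$(A,S^a)$. These are Nishimori's two facts, and we use them throughout.

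Let $I_0(l)$ be the mutual information of a scalar Gaussian channel with $\pm1$
input and signal-to-noise ratio $l$. Its mean square error is
$M(l)=2I_0'(l)=\E\sech^2(l+\sqrt l z)$ with $z$ standard Gaussian~\cite{GSV}, and
$M'(l)=-\E\sech^4(l+\sqrt l z)$. Tanaka's formula is the minimum over $0\le x\le1$ of
\begin{equation}
 \phi(x)=\frac\alpha2\log(1+\beta x)+\frac{hx}2+\sup_{l\ge0}\Big\{I_0(l)-\frac{lx}2\Big\}.
\end{equation}
We have $2\phi'(x)=h+\alpha\beta/(1+\beta x)-M^{-1}(x)$. If $\beta+h>0$, a minimizer $v$ is
therefore interior and satisfies
\begin{equation}
 v=M(\lambda),\qquad \lambda=h+\alpha\beta\theta,\qquad\theta=1/(1+\beta v).
 \label{fixed}
\end{equation}
With $q=1-v$ and $q_4=\E\tanh^4(\lambda+\sqrt\lambda z)$, define
\begin{equation}
 g=\alpha\beta^2\theta^2,\quad \rho=1-2q+q_4,\quad \sigma=1-3q+2q_4,\quad
 \delta=2q-\tfrac32q_4-\tfrac12q^2 .
\end{equation}
Then $\rho=-M'(\lambda)$ and $2\phi''(v)=1/\rho-g$. We call $(\alpha,\beta,h)$
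\emph{regular} if the minimizer is unique and $g\rho<1$. The regular set is open in
$\{\alpha>0,\ \beta,h\ge0,\ \beta+h>0\}$, and $v$ is smooth on it by the implicit
function theorem. In all expansions below the order $K$ is arbitrary, the
coefficients are continuous functions of $(\alpha,\beta,h)$ evaluated at $\alpha=p/N$,
and the errors are uniform on compact sets of regular points.

\medskip
Our first result concerns $P_m=P_q$. \emph{For $h=0$ and each $\alpha>0$, all
$\beta>0$ except at most one are regular. At every regular point and for every $k\ge1$,}
\begin{equation}
 \int(x-q)^kP_q(x)\,dx=\sum_{k/2\le j<K}c_{k,j}N^{-j}+O(N^{-K}),
 \label{moments}
\end{equation}
\emph{where $j$ runs over integers. The variables $\sqrt N(R_{ab}-q)$, $a<b$,
converge jointly, in law and in all moments, to centred Gaussian variables of variance}
\begin{equation}
 \Sigma_2=\frac{2(\delta-g\rho^2)}{(1-g\rho)^2}+\frac{2\sigma}{1-2g\sigma}
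 -\frac{\rho}{1-g\rho}>0 .
 \label{variance}
\end{equation}

The proof has four stages. We first establish two properties of the scalar channel,
then set up the cavities, then show that the order parameters concentrate at some
small polynomial rate, and finally turn this rate into eq.~(\ref{moments}) by an
algebraic recursion.

To count the exceptional $\beta$, let $h=0$ and $T(l)=\alpha/l-M(l)$. The sign of
$\phi'(M(l))$ is that of $T(l)-1/\beta$. At a stationary point $g=\lambda^2/\alpha$,
so $g\rho<1$ means $T'(\lambda)<0$. For even functions $F$ we have
\begin{equation}
 \E F(l+\sqrt l z)=e^{-l/2}\,\E\{F(\sqrt l z)\cosh(\sqrt l z)\}.
 \label{tilt}
\end{equation}
Together with $\sech x=\int_0^\infty\cos(kx)\sech(\pi k/2)\,dk$, this gives
\[
 M(l)=\int_0^\infty e^{-l(1+k^2)/2}\sech(\pi k/2)\,dk,\qquad
 T'(l)=\int_0^\infty xe^{-lx}\{\varpi(x)-\alpha\}\,dx .
\]
Here $\varpi(x)=0$ for $x<1/2$, and $\varpi(x)=k^{-1}\sech(\pi k/2)$ with
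$k=\sqrt{2x-1}$ for $x>1/2$. The latter decreases from $\infty$ to $0$, so the integrand
changes sign at exactly two points $x_1,x_2$. Thus
$(\partial_l+x_1)(\partial_l+x_2)T'<0$, and by Rolle's theorem $T'$ has at most two
zeros counted with multiplicity (Laguerre's rule of signs). Also $T'<0$ for small
and for large $l$.

If $T'$ does not change sign, the stationary point is unique for every $\beta$, and
it is degenerate for at most one $\beta$. Otherwise $T'$ has two simple zeros
$l_1<l_2$. Neither can give a minimizer, because $\phi'$ would not change sign there.
So minimizers lie on the branches $l<l_1$ and $l>l_2$ and are nondegenerate. The two
branches coexist on an interval of $\beta$, and along each of them
$d\phi/d\beta=\alpha v/\{2(1+\beta v)\}$, which is strictly increasing in $v$. Their values
therefore cross at most once, as claimed.

The second scalar property is that replicon stability, $g\rho<1$, keeps the other
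denominator in eq.~(\ref{variance}) positive. Let a bar denote the average with density proportional to
$e^{-x^2/2\lambda}\sech x$, and put $r=\overline{\tanh^2x}$. By eq.~(\ref{tilt}),
$\rho=v(1-r)$ and $\sigma=v(1-2r)$. Integration by parts gives
\[
 \overline{x\tanh x}=\lambda(1-2r),\qquad \overline{x^2}=\lambda\{1-\lambda(1-2r)\}.
\]
Hence $\sigma>0$, and the Cauchy--Schwarz inequality yields
$\lambda(1-2r)(1-r)\le r$, that is, $\lambda/v\le1/\sigma-1/\rho$. Since
$g\le\lambda\beta\theta\le\lambda/v$, at a regular point
\begin{equation}
 1/\sigma-2g\ \ge\ 1/\rho-g\ >\ 0 .
 \label{stable}
\end{equation}

\medskip
We next set up the cavities. Regularity is not assumed until eq.~(\ref{apriori}), and
the estimates are uniform for bounded $\alpha,1/\alpha,\beta,h$. Let $G$ be a polynomial in
$(S^a,u^a)_{a\le n}$. If $L(S)$ is the joint density of $(S,y,y')$ and $Z=\sum_SL(S)$, then
\begin{equation}
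 \nu(G|A)=\int dy\,dy'\,Z^{1-n}\sum_{S^1,\dots,S^n}G\prod_{a\le n}L(S^a).
 \label{rep}
\end{equation}
Differentiation of the factor $Z^{1-n}$ introduces new replicas, which we record by
\begin{align*}
 \psum_aX_a&=\sum_{a\le n}X_a-(n-1)X_{n+1},\\
 \psum_{a<b}X_{ab}&=\sum_{a<b\le n}X_{ab}-(n-1)\sum_{a\le n}X_{a,n+1}
 +\frac{n(n-1)}2X_{n+1,n+2}.
\end{align*}
When the summand is symmetric in the indices above $n$, as it is under $\nu$, the ordinary sum
over $\{1,\dots,n'\}$ is a polynomial in $n'$, and the primed sum is its value at
$n'=1$. Primed sums therefore obey the usual rules for iterated sums. They are only
a notation for finite sums, and no analytic continuation is assumed.

Put $\nabla^a_\mu=u^a_\mu-\partial/\partial u^a_\mu$. Differentiating the integrand of
eq.~(\ref{rep}) in $A_{\mu i}$ and in $y_\mu$ gives
\begin{equation}
 \frac{\partial\nu(G|A)}{\partial A_{\mu i}}=\nu(D_{\mu i}G|A),\quad
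 D_{\mu i}=\psum_aS^a_i\nabla^a_\mu,\qquad
 \nu\Big(\psum_a\nabla^a_\mu G\Big|A\Big)=0 .
 \label{rules}
\end{equation}
The side channel of user $i$ is a row with the single entry $\sqrt h$. For this row the last
identity replaces $y'_i$ by $\sqrt h\sum'_aS_i^a$, so the derivative in its
signal-to-noise ratio inserts $\sum'_{a<b}S^a_iS^b_i$. To average over a chip we
use the cumulant expansion~\cite{KKP}. If $\omega=\sqrt x\,\eta_{\mu i}$ with $x$ bounded, and the
derivatives of $\Psi$ grow at most polynomially, then
\begin{equation}
 \E\,\omega\Psi(\omega)=\sum_{j=1}^K\frac{\kappa_{2j}x^j}{(2j-1)!}\,
 \E\Psi^{(2j-1)}(\omega)+O(x^{K+1}).
 \label{cum}
\end{equation}

For now let $\lambda\ge h$ be any bounded number, with $v=M(\lambda)$, $q=1-v$ and
$\theta=1/(1+\beta v)$. We define two families of Bayesian models $\nu_t$, $0\le t\le1$,
both with $\nu_1=\nu$. In the \emph{user cavity}, the last column $\col$ of $A$ is
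multiplied by $\sqrt t$ and the side channel of user $N$ has ratio $th+(1-t)\lambda$.
We write $s^a=S^a_N$. In the \emph{chip cavity}, the last row of $A$ is multiplied
by $\sqrt t$ and $\sqrt{(1-t)\beta v}\,\zeta$ is added to $y_p$. Here $\zeta$ is a
standard Gaussian unknown, which is sampled along with $S$. In both models $u^a$ denotes
the full residual, so each $u^a$ remains standard Gaussian given any matrix $A$.

At $t=0$ the variables of the cavity site are independent of those of all other sites. The $s^a$ are
then replicas of the scalar channel with ratio $\lambda$, and the $u^a_p$ are
centred Gaussians of variance $1$ and covariance $\theta$. We denote these two
averages by $[\,\cdot\,]$. A \emph{site polynomial} $f$ is a fixed polynomial in
$(S^a_i)_a$ or in $(u^a_\mu)_a$, and we set
\[
 \hat f=\frac1N\sum_{\rm sites}(f-[f]),
\]
the sum running over users or chips accordingly. Examples are
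$\hat R_{ab}=R_{ab}-q$ and $\hat Q_{ab}=Q_{ab}-\alpha\theta$ for $a\ne b$, and
$\hat Q_{aa}=Q_{aa}-\alpha$.

Let $G$ be a polynomial in such averages and in the variables of the cavity site.
Then $\nu_t(D_{\mu i}^jG|A)$ is bounded uniformly in $A$ and $N$, by H\"older's
inequality. Equations~(\ref{rules}) and (\ref{cum}) give
\begin{equation}
 \frac d{dt}\nu_t(G)=\nu_t\big((\mathcal D+\mathcal K_t)G\big)+O(N^{-K}),\qquad
 \mathcal K_t=\sum_{j=2}^K\frac{\kappa_{2j}t^{j-1}\beta^j}{2(2j-1)!\,N^j}\sum D_{\mu i}^{2j},
 \label{deriv}
\end{equation}
where the last sum is over the entries of the cavity column or row, and
\begin{align}
 \mathcal D&=\psum_{a<b}s^as^b\Big(\frac\beta N\sum_\mu\nabla^a_\mu\nabla^b_\mu-\lambda+h\Big)
 +\frac\beta{2N}\psum_a\sum_\mu(\nabla^a_\mu)^2&&\text{(user)},\label{Du}\\
 \mathcal D&=\beta\psum_{a<b}\hat R_{ab}\nabla^a_p\nabla^b_p&&\text{(chip)}.\label{Dc}
\end{align}
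Equation~(\ref{Du}) is $(\beta/2N)\sum_\mu D_{\mu N}^2$ plus the side channel term.
For eq.~(\ref{Dc}), the row contributes
$\frac\beta2\sum'_a(\nabla^a_p)^2+\beta\sum'_{a<b}R_{ab}\nabla^a_p\nabla^b_p$,
and $\zeta$ contributes $-\frac{\beta v}2\sum'_a(\nabla^a_p)^2$ by the heat equation.
The last identity of eq.~(\ref{rules}), used twice, then replaces
$\frac12\sum'_a(\nabla^a_p)^2$ by $-\sum'_{a<b}\nabla^a_p\nabla^b_p$.

\medskip
The third stage consists of four estimates. As is customary in random matrix theory, we write $X\prec\Lambda$
if the $L^k$ norms satisfy $\|X\|_k=O(N^\epsilon\Lambda)$ for all $k$ and $\epsilon>0$. Here
$\Lambda=N^{-c}$ with $0<c\le1/2$. For $X$ with bounded moments, this is equivalent to
$\Pr(|X|>N^\epsilon\Lambda)=O(N^{-K})$ for all $K$ and $\epsilon$.

(i) \emph{If $\hat f-x\prec\Lambda$ under $\nu$ for a deterministic $x$, then the same
holds under $\nu_t$, uniformly in $t$, for either cavity.}

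Construct the models at $t$ and at $1$ from the same codes, symbols and noises. Let $\Delta$
be the log-likelihood of a replica in the first minus that in the second. Then
$\E\langle e^{|\Delta|/C}\rangle\le C$ in both models, for the following reasons.
In the user cavity $|\Delta|\le C(1+|w'_N|+\|\col\|^2+|\col\cdot u|)$, where $u$ is
the residual of whichever model is sampled, and this $u$ is standard Gaussian and independent
of $\col$. In the chip cavity $\Delta$ is a quadratic form in $w_p$, $(A\xi)_p$,
$(AS)_p$ and the true and sampled $\zeta$. Each of these is sub-Gaussian in both models by Bayes' rule.

By Jensen's inequality the density of the first posterior with respect to the second is at
most $e^{\Delta-\langle\Delta\rangle_1}$. So for any event $\mathcal B$ involving the
disorder and $n$ replicas, and any $r>0$,
\[
 \nu_t(\mathcal B)\le e^{2nr}\nu_1(\mathcal B)+Ce^{-r/C}.
\]
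Taking $r$ to be a large multiple of $\log N$ shows that superpolynomially rare events
remain so. Finally, replacing one residual by the other changes $\hat f$ by an amount
$\prec N^{-1/2}$. This proves (i).

(ii) \emph{If $Q_{12}-Q_*\prec\Lambda$ for a deterministic $Q_*\in[0,\alpha]$, then
with $\lambda=h+\beta Q_*$ we have $\hat f\prec\Lambda$ for every site polynomial.}

First let $f$ be a user polynomial with $[f]=0$, and let $F$ be $\hat f$ with the cavity
site omitted. No derivative in eq.~(\ref{deriv}) acts on $F$. If $\psi$ is $1$ or the
value of $f$ at the cavity site, then
$(\mathcal D+\mathcal K_t)(\psi F^j)=\mathcal E F^j$ with $\mathcal E\prec\Lambda$
under $\nu_t$. This follows from (i) and $\hat Q_{aa}\prec N^{-1/2}$.
In particular $|\frac d{dt}\nu_t(F^{2k})|\le\nu_t(F^{2k})+O(N^{-K})$. Put
$x=\nu(\hat f^{2k})^{1/2k}+\Lambda$. Gronwall's inequality gives
$\nu_t(F^{2k})\le Cx^{2k}$. Since $\nu_0(fF^{2k-1})=0$, the symmetry among sites and
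H\"older's inequality give
\[
 \nu(\hat f^{2k})=\nu(fF^{2k-1})+O(N^{-1}x^{2k-2})=O(N^\epsilon\Lambda x^{2k-1}).
\]
Hence $x=O(N^\epsilon\Lambda)$. We now know that $\hat R_{ab}\prec\Lambda$, so the same
argument, with eq.~(\ref{Dc}) and an extra factor $\alpha$, applies to chip polynomials.

To state the next estimate, let $I_N=Ni_N(\beta,h)$ be the mutual information
$I(\xi;y,y'|A)$. By the I-MMSE identity~\cite{GSV}, $i_N$ is concave in each variable, and
\begin{equation}
 2\partial_hi_N=1-\nu(R_{12})=:v_N,\qquad
 2\partial_\beta i_N=\{\alpha-\nu(Q_{12})\}/\beta\in[0,\alpha].
 \label{immse}
\end{equation}
Put $\beta_\tau=\beta/(1+\tau)^2$ and
$J_N(\tau)=\alpha\log(1+\tau)+i_N(\beta_\tau,h)-i_N(\beta,h)$, so that
$J_N'(0)=\nu(Q_{12})$.

(iii) \emph{For $|\tau|\le1/2$,}
\begin{equation}
 \Pr\{\tau Q_{12}<J_N(\tau)-C\tau^2\}\le Ce^{-N\tau^4/C}.
 \label{tail}
\end{equation}

Let $\pi(S)$ be the posterior given $y'$ alone, and let
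$W(\beta)=\log\sum_S\pi(S)e^{-\|w+A(\xi-S)\|^2/2}$. Its mean is
$-p/2-N\{i_N(\beta,h)-i_N(0,h)\}$. To bound its fluctuations we may fix $\xi$, by gauge
symmetry. Removal of chip $\mu$ changes $W$ by at most
$\frac12\langle u_\mu^2\rangle_{-\mu}$, where the average is taken without that chip. Given
all other variables, this quantity has a bounded exponential moment. Also $W$ is
$2\sqrt h$-Lipschitz in each $w'_i$. Bernstein's inequality for martingales
therefore gives $\Pr(|W-\E W|>N\tau^2)\le2e^{-N\tau^4/C}$.

Now let $Z_\tau$ be the density of $y_\tau=A\xi+(1+\tau)w$ given $(A,y')$. Then
\[
 \log\langle e^{-\tau w\cdot u}\rangle=\frac{\tau^2}2\|w\|^2
 +\log\frac{Z_0(y_\tau)}{Z_\tau(y_\tau)}+\log\frac{Z_\tau(y_\tau)}{Z_0(y_0)} .
\]
The middle ratio has mean one. (This is the optimality of the true noise level, whose
link with the Nishimori line was discussed by Iba~\cite{Iba}.) The last term equals
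$W(\beta_\tau)-W(\beta)-p\log(1+\tau)$ and has mean $-NJ_N(\tau)$. Outside an event
of probability $Ce^{-N\tau^4/C}$, the right-hand side is thus at most
$-NJ_N(\tau)+CN\tau^2$. Since $w\cdot u/N$ has the law of $Q_{12}$, Markov's inequality
proves eq.~(\ref{tail}).

(iv) \emph{We have $i_N=\min\phi+O(N^{-1/24})$.}

This is a quantitative form of the known limit, and we derive it by the adaptive
interpolation of Barbier and Macris~\cite{BM}. Take $\tau=N^{-1/5}$. The nonnegative function
$\partial_\beta i_N(\beta_\tau,h)-\partial_\beta i_N(\beta_{-\tau},h)$ has integral $O(\tau)$ over
any bounded interval of $\beta$. It is therefore at most $N^{-1/10}$ outside a set of measure
$O(N^{-1/10})$. Off that set, eq.~(\ref{tail}) with $\pm\tau$ gives
$Q_{12}-\nu(Q_{12})\prec N^{-1/10}$, and (ii) gives
$\nu(Q_{12})=\alpha/(1+\beta v_N)+O(N^{-1/11})$. Define
\[
 e_N=2\partial_\beta i_N-H_\beta(v_N),\qquad H_\beta(x)=\frac{\alpha x}{1+\beta x}.
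\]
Then $|e_N|\le\alpha$ everywhere, and $\beta e_N=O(N^{-1/11})$ off the exceptional
set. So $\int|e_N|\,d\beta=O(N^{-1/12})$ on bounded intervals, uniformly in $h$.

Consider paths $(\gamma,\tilde h(\gamma))$, $0\le\gamma\le\beta$, with
$\tilde h'=-H'_\gamma(\tilde v)$ and $\tilde h(\beta)=h+\varepsilon$, where
$0\le\varepsilon\le N^{-1/24}$. Here $\tilde v$ is either a constant or
$v_N(\gamma,\tilde h)$. Both $H'_\gamma$ and $v_N(\gamma,\cdot)$ are nonincreasing, so
$\partial\tilde h(\gamma)/\partial\varepsilon\ge1$ in either case. Averaging over $\varepsilon$, we find a
path of each kind on which $\int|e_N|\,d\gamma=O(N^{-1/24})$. Along it,
$2\,di_N/d\gamma-e_N=H_\gamma(v_N)+\tilde h'v_N$.
By concavity of $H_\gamma$, this is at most $H_\gamma(x)+\tilde h'x$ if $\tilde v$ is the
constant $x$. It is at least $H_\gamma(x)+\tilde h'x$ for every $x$ if $\tilde v=v_N$.
With $l=\tilde h(0)$, integration shows that
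\[
 I_0(l)+\tfrac\alpha2\log(1+\beta x)-\tfrac12(l-h)x
\]
bounds $i_N(\beta,h)$ from above in the first case and from below in the second, up to
$O(N^{-1/24})$. In the first case choose a minimizer $x$ of $\phi$; the expression is
at most $\phi(x)$. In the second choose $x=M(l)$; it equals $\phi(x)$. This proves (iv).

From here on the point is regular and $\lambda$ is given by eq.~(\ref{fixed}). Near this
point $\min\phi$ is smooth, with $\beta$-derivative $\alpha v\theta/2$. By (iv),
$J_N(\tau)=\alpha\theta\tau+O(\tau^2+N^{-1/24})$. Applying (iii) with
$\tau=\pm N^{-1/48}$, then (ii) and (i), we obtain
\begin{equation}
 \hat f\prec\Lambda:=N^{-1/48}\qquad\text{for every site polynomial, under every }\nu_t .
 \label{apriori}
\end{equation}

\medskip
The last stage is algebraic. Call $N^{-j}\hat f_1\cdots\hat f_k$, times a smooth
function of the parameters, a \emph{term} of degree $k$ and weight $k+2j$. A
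\emph{cavity term} is a term times a polynomial in $t$ and in the variables of the
cavity site. By eq.~(\ref{apriori}), those of weight above $48K$ have expectation
$O(N^{-K})$. We write $\simeq$ for equality up to $O(N^{-K})$ and use three
operations.

First, $\mathcal D$ maps a cavity term to a finite sum of cavity terms whose weight is
larger by at least one, and $\mathcal K_t$ raises the weight by at least two. Indeed, the
parts of eq.~(\ref{Du}) without derivatives carry a factor $\hat Q_{ab}$ or $\hat Q_{aa}$,
and eq.~(\ref{Dc}) carries $\hat R_{ab}$. A derivative acting on a factor $\hat f$
replaces it by $1/N$ times a site polynomial. Any remaining normalized sum over sites is a
constant plus a new factor $\hat\psi$. Iterated integration of eq.~(\ref{deriv}) therefore gives
\begin{equation}
 \nu(G)\simeq\nu_0(G+\mathcal DG+G_2),\qquad \nu_0(G)\simeq\nu(G+G_1),
 \label{taylor}
\end{equation}
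where $G_l$ is a finite sum of cavity terms whose weight exceeds that of $G$ by at least $l$.
Second, under $\nu_0$ we can split off the contribution $(f-[f])/N$ of the cavity
site from each $\hat f$ that contains it, average over that site by independence, and then restore the
complete sums $\hat f$. Each factor $(f-[f])/N$ so produced raises the weight by one.
Third, under $\nu$ the symmetry among sites replaces a polynomial $\psi$ of the cavity site by
$[\psi]+\hat\psi$ for a user, or by $[\psi]+\hat\psi/\alpha$ for a chip. This turns
cavity terms into terms.

Let $F=\hat f_1\cdots\hat f_k$, let $F_j$ be $F$ without its $j$th factor, and let $[f]=0$.
By symmetry $\nu(\hat fF)$ equals $\nu(fF)$ for a user and $\alpha\nu(fF)$ for a chip. The three
operations applied to $G=fF$ yield, respectively,
\begin{align}
 \nu(\hat fF)&\simeq\beta\psum_{c<d}[fs^cs^d]\,\nu(\hat Q_{cd}F)
 +\frac1N\sum_{j:\ {\rm user}}[ff_j]\,\nu(F_j)+\cdots,\label{recu}\\
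 \nu(\hat fF)&\simeq\alpha\beta\psum_{c<d}[\nabla^c\nabla^df]\,\nu(\hat R_{cd}F)+\cdots .
 \label{recc}
\end{align}
The factors $\hat Q_{aa}$ do not appear at this order because $[f]=0$. If all $f_j$ are user
polynomials, the dots are expectations of finitely many terms of weight at least $k+2$. Otherwise they also
contain terms of weight $k+1$ and degree $k-1$.

It remains to solve these equations when $f$ is $s^as^b-q$ or $u^au^b-\theta$. Their
coefficients are kernels $B(ab,cd)$, which take the values $B_2,B_1,B_0$ when the two pairs share
two, one or no indices. For $f=s^as^b-q$ the kernel $[fs^cs^d]$ is
$U=(1-q^2,\,q-q^2,\,q_4-q^2)$. For $f=u^au^b-\theta$, Wick's rule shows that
$[\nabla^c\nabla^df]$ is $\theta^2V$ with $V=(1,1,2)$.

On pairs from $\{1,\dots,n'\}$ such kernels are simultaneously diagonalizable. As in
ref.~\cite{AT}, their eigenvalues are
\[
 \rho_B=B_2-2B_1+B_0,\qquad \rho_B+(n'-1)\{2B_1+\tfrac12(n'-4)B_0\},\qquad
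 B_2+(n'-4)B_1-(n'-3)B_0 .
\]
Associativity and the multiplication of eigenvalues are polynomial identities in $n'$, so they hold for primed
sums. Dividing the difference of the first two eigenvalues by $n'-1$ gives a Leibniz
rule for $\delta_B=2B_1-\frac32B_0$. Thus, with $\sigma_B=B_2-3B_1+2B_0$ and a formal symbol
$\mathsf e$ satisfying $\mathsf e^2=0$, the linear bijection
\begin{equation}
 B\mapsto(\rho_B+\mathsf e\,\delta_B,\ \sigma_B),\qquad B_2=2\delta_B+2\sigma_B-\rho_B,
 \label{algebra}
\end{equation}
is an isomorphism of algebras. It sends $U$ to $(\rho+\mathsf e\delta,\sigma)$ and $V$ to
$(1-\mathsf e,2)$. By eq.~(\ref{stable}), $1-gUV$ is invertible.

Say that one term is \emph{later} than another if it has larger weight, or equal weight
and smaller degree. The arrays $X_{ab}=\nu(\hat R_{ab}F)$ and $Y_{ab}=\nu(\hat Q_{ab}F)$, $a\neq b$,
are symmetric in the indices absent from $F$. Up to later terms they obey
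$X=\beta UY$ and $Y=\alpha\beta\theta^2VX$. Inverting $1-gUV$ expresses
$X$ and $Y$ through later terms. By eqs.~(\ref{recu}) and (\ref{recc}), the same is then
true of every $\nu(\hat fF)$.

After finitely many repetitions only terms of degree zero and terms of
weight above $48K$ remain. Hence \emph{the expectation of any term of weight $k$ has an
expansion in powers $N^{-j}$ with integers $j\ge k/2$}. The coefficients do not depend
on $K$, by uniqueness of asymptotic expansions at rational $\alpha$ and by continuity.
This proves eq.~(\ref{moments}).

For $F=\prod_{j\le k}\hat R_{a_jb_j}$ the same inversion now gives
\begin{equation}
 X_{ab}=\frac1N\sum_j\Sigma(ab,a_jb_j)\,\nu(F_j)+O(N^{-(k+2)/2}),\qquad
 \Sigma=(1-gUV)^{-1}U,
 \label{wick}
\end{equation}
and $Y=\alpha\beta\theta^2VX$ with the same error. This is Wick's recursion, so the joint
moments converge to those of a Gaussian array with covariance $\Sigma$. The image of
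$\Sigma$ under eq.~(\ref{algebra}) is
\[
 \Big(\frac\rho{1-g\rho}+\mathsf e\,\frac{\delta-g\rho^2}{(1-g\rho)^2},\
 \frac\sigma{1-2g\sigma}\Big),
\]
which gives eq.~(\ref{variance}). The variance is positive because the covariance $\Sigma$ is not zero.
The first result is proved. It makes the simplicity of $P_q$ quantitative without any perturbation
of the model: the mass outside $|x-q|\le N^{-1/2+\epsilon}$ decays faster than any power of $N$,
even when eq.~(\ref{fixed}) has three solutions.

\medskip
Our second result concerns the mutual information, which at $h=0$ differs from $\beta$ times the averaged
free energy by the constant $N\log2-p/2$. \emph{At every regular point,}
\begin{equation}
 I_N=N\phi(v)+c_0+\sum_{1\le j<K}c_jN^{-j}+O(N^{-K}),
 \label{info}
\end{equation}
\emph{with}
\begin{equation}
 c_0=\frac{g(\rho-\delta)}{2(1-g\rho)}+\frac12\log(1-2g\sigma)
 -\frac14\log(1-g\rho)-\frac{\kappa_4}4\,g\rho .
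 \label{c0}
\end{equation}

For fixed $A$, differentiation of $W$ shows that the derivative of the mutual
information in $A_{\mu i}$ is $\nu(u^1_\mu S^2_i|A)$. Omitting the site indices,
\[
 D(u^1S^2)=S^1S^2\{(u^1)^2-1\}+u^1u^2-S^2S^3u^1u^3 .
\]
Subtract $\sum'_a\nabla^a(u^1S^1S^2)$, which has mean zero, and exchange replicas $1$ and $3$ in one of the remaining products.
This shows that the mean is $\nu(u^1u^2(1-S^1S^2))$. By eq.~(\ref{cum}),
\begin{equation}
 2\partial_\beta I_N=N\nu\big(Q_{12}(1-R_{12})\big)+\Gamma,\qquad
 \Gamma\simeq\sum_{j=2}^{K+1}\frac{\kappa_{2j}\beta^{j-1}}{(2j-1)!\,N^j}
 \sum_{\mu,i}\nu\big(D^{2j-1}_{\mu i}(u^1_\mu S^2_i)\big).
 \label{dbeta}
\end{equation}
Thus $\Gamma$ is the expectation of a finite sum of terms and has an expansion in $1/N$. Its leading coefficient is
$\kappa_4\alpha\beta/6$ times the average of $D^3(u^1S^2)$ for one decoupled user and one decoupled
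chip. If these two are coupled by a matrix entry $x$, their mutual information is
$I_0(\lambda+\theta x^2)$ plus a constant. The average in question is its fourth derivative at $x=0$,
namely $-6\theta^2\rho$. Hence $\Gamma=-\kappa_4\alpha\beta\theta^2\rho+O(1/N)$.

Eliminating $\nu(\hat Q_{12})$ and $\nu(\hat R_{12})$ between eqs.~(\ref{immse}) and
(\ref{dbeta}) leaves
\begin{equation}
 (\partial_\beta-\alpha\theta^2\partial_h)\{I_N-N\phi(v)\}
 =\frac\theta2\big\{\Gamma-N\nu(\hat Q_{12}\hat R_{12})\big\}.
 \label{sumrule}
\end{equation}
We integrate this along the path of ref.~\cite{KM}, on which $(\beta,h)$ is replaced by
$(\gamma,\lambda-\alpha\gamma/(1+\gamma v))$, $0\le\gamma\le\beta$. The potential at
$\gamma$ minus the potential at $\beta$ is convex in $x$ and stationary at $v$. So the whole path
is regular, with the same $v$, $\lambda$ and $U$. At $\gamma=0$ we have $I_N=N\phi(v)$ exactly. The right-hand
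side of eq.~(\ref{sumrule}) has a uniform expansion along the path, and eq.~(\ref{info})
follows.

By eq.~(\ref{wick}), $N\nu(\hat Q_{12}\hat R_{12})=\alpha\gamma\theta^2(V\Sigma)_2+O(1/N)$
on the path, while $dg=2\alpha\gamma\theta^3d\gamma$. Therefore
\[
 c_0=-\frac14\int_0^g\Big\{\kappa_4\rho+\big(UV(1-g'UV)^{-1}\big)_2\Big\}dg'
 =-\frac{\kappa_4}4g\rho+\frac14\big(\log(1-gUV)\big)_2 .
\]
Since $UV\mapsto(\rho+\mathsf e(\delta-\rho),2\sigma)$, eq.~(\ref{algebra}) turns this
into eq.~(\ref{c0}).

As a check, for $h=0$ and small $\beta$ eq.~(\ref{c0}) gives $c_0=-(1+\kappa_4)\alpha\beta^2/4+O(\beta^3)$.
This agrees with the low signal-to-noise expansion
$\frac12\operatorname{tr}A^TA-\frac14\operatorname{tr}(A^TA)^2$ of the mutual information, because
$\E\operatorname{tr}(A^TA)^2=\alpha\beta^2(p+N+1+\kappa_4)$. So the free energy, unlike the
internal energy, does have a finite-size correction, and the rate $1/N$ in Tanaka's formula cannot
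be improved in general. The law of the chips first enters at this order. Binary chips carry
$g\rho/2+O(1/N)$ nats more in total than Gaussian chips.

\medskip
Our third result concerns the bit error rate of the MPM demodulator. It equals
$P_{\rm b}=\frac12(1-\E|m|)$, where $m=\langle S_N\rangle$.
\emph{At every regular point with $h=0$,}
\begin{equation}
 P_{\rm b}=\tfrac12\operatorname{erfc}\sqrt{\lambda/2}+\sum_{1\le j<K}b_jN^{-j}+O(N^{-K}).
 \label{ber}
\end{equation}

We first expand $\E\varphi(m)$ for smooth $\varphi$, using the user cavity. Represent $m^k$ by the product of the
spins $s^a$ of $k$ auxiliary replicas, and group the summands in
eq.~(\ref{deriv}) by the auxiliary replicas they involve. Selecting $l$ of these and
averaging the others leaves $m^{k-l}$ times a polynomial in $k$ divisible by
$k(k-1)\cdots(k-l+1)$. This is a fixed differential operator with polynomial
coefficients applied to $m^k$. The same grouping applies to the remainder.

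By linearity, and by density of polynomials in $C^r[-1,1]$, the first relation in eq.~(\ref{taylor})
therefore extends to $G=\varphi(m)$, with such operators acting on $\varphi$. Only chip averages
are generated. At $t=0$ they are independent of the cavity user, and the expectations of their products have
expansions by the second relation in eq.~(\ref{taylor}). Thus, for some $r=r(K)$,
\begin{equation}
 \E\varphi(m)=\sum_{j<K}N^{-j}\,\E(\mathcal P_j\varphi)(m_0)+O(\|\varphi\|_{C^r}N^{-K}),
 \label{smooth}
\end{equation}
where $m_0=\tanh(\lambda+\sqrt\lambda z)$, the $\mathcal P_j$ are differential operators with polynomial coefficients, and
$\mathcal P_0=1$.

To treat the corner of $|m|$ we show that $m$ responds regularly to the noise. Let $\partial=\col\cdot\partial/\partial w$.
Then $\partial m=-\langle s;\col\cdot u\rangle$, where semicolons denote posterior cumulants. We claim that
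\begin{equation}
 \Xi:=\lambda(1-m^2)-\partial m
 =\tfrac12\big\langle(s^1-s^2)\{\col\cdot(u^1-u^2)+\lambda(s^1-s^2)\}\big\rangle\prec\Lambda^{1/2}.
 \label{Xi}
\end{equation}
In $\E\Xi^{2k}$, write out one factor in this form and apply eq.~(\ref{cum}) to each $\col_\mu$ in it. By
eq.~(\ref{rep}), the derivative acts as $D_{\mu N}$ on the two replicas and as
$\partial/\partial\col_\mu$ at fixed $y$ on the other factors $\Xi$. Given $A$, all resulting moments are
bounded by polynomials in $\|\col\|$, so the remainder is negligible. There are three kinds of contribution.

If $j=1$ and no factor $\Xi$ is differentiated, $\Xi^{2k-1}$ is multiplied by
\[
 \tfrac\beta2(s^1-s^2)\{s^1(\hat Q_{11}-Q_{12})-s^2(\hat Q_{22}-Q_{12})-s^3(Q_{13}-Q_{23})\}.
\]
Since $\lambda=\alpha\beta\theta$, this cancels $\frac\lambda2(s^1-s^2)^2$ up to an error $\prec\Lambda$.
If $j=1$ and a factor $\Xi$ is differentiated, we use
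\[
 \partial\Xi/\partial\col_\mu=\langle s;u_\mu\rangle-\col_\mu\langle s;s\rangle
 +\langle s;\col\cdot u+\lambda s;su_\mu\rangle ,
\]
written with new replicas $c\ge3$. Summing against $(u^1_\mu-u^2_\mu)/N$ produces a factor
$Q_{1c}-Q_{2c}$ or $\col\cdot(u^1-u^2)/N$, so the coefficient of $\Xi^{2k-2}$ is $\prec\Lambda$.
Finally, a contribution with $j\ge2$ has a coefficient $\prec N^{1-j}\le\Lambda^{j}$ and lacks at most $2j$
factors $\Xi$. Altogether
\[
 \|\Xi\|_{2k}^{2k}\le CN^\epsilon\sum_{l=1}^{2k}\Lambda^{l/2}\|\Xi\|_{2k}^{2k-l},
\]
which proves eq.~(\ref{Xi}).

Let $\chi$ be smooth, equal to $1$ near $0$ and supported in $[-\frac12,\frac12]$. By eq.~(\ref{Xi}),
$\chi(m)\ne0$ implies $\partial m\ge\lambda/2$ outside an event of probability $O(N^{-K})$.
At this cost we may insert into $\E\chi(m)e^{i\pi km}$ a smooth cutoff that vanishes for $\partial m\le\lambda/4$.
Now write $e^{i\pi km}=\partial e^{i\pi km}/(i\pi k\,\partial m)$ and integrate by parts in $w$ repeatedly.
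The factor $\col\cdot w$ has bounded moments, and so has every $\partial^jm$, which is up to sign a posterior cumulant of $s$
and $\col\cdot u$. Hence, for every $l$ and uniformly in $k\ge1$,
\begin{equation}
 \E\chi(m)e^{i\pi km}=O(k^{-l}+N^{-K}).
 \label{fourier}
\end{equation}

On $[-1,1]$ we have
\[
 |x|=\{1-\chi(x)\}|x|+\chi(x)\Big\{\frac12-\frac4{\pi^2}\sum_{k\ge1\ {\rm odd}}\frac{\cos\pi kx}{k^2}\Big\}.
\]
Apply eq.~(\ref{smooth}) to the first part and to the modes with $k\le N^{1/r}$. The total error is
$O(N^{1-K})$. The higher modes are negligible on the left of eq.~(\ref{smooth}) by eq.~(\ref{fourier}), and on the right
because $m_0$ has a smooth density on $(-1,1)$. Since $K$ is arbitrary and
$1-\E|m_0|=\operatorname{erfc}\sqrt{\lambda/2}$, eq.~(\ref{ber}) follows.

\medskip
In summary, Tanaka's predictions for the overlap, the free energy and the bit error rate of the MPM
demodulator are the leading terms of complete expansions in $1/N$. The recursion
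(\ref{recu})--(\ref{recc}) reaches any given order in finitely many steps. The
series are asymptotic, and we make no claim about their convergence. The exceptional noise level, at which
two minima coexist or $g\rho=1$, is not covered. Neither is the MAP demodulator, for which the residuals are no longer
known to be Gaussian and our estimates do not apply.

\end{document}
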